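\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[A Trace Proof of the $q$-Dyson Theorem]
{A Trace Proof of the Zeilberger-Bressoud\\ $q$-Dyson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $q$-Dyson constant term identity by computing the trace of a
product of triangular operators in two bases.
\end{abstract}
\maketitle

\section{Introduction}

In 1962, Dyson's work on the statistics of energy levels \cite{dyson} led him
to the identity below. Here $\CT_{\bx}$ extracts the term that is free of
$x_0,\dots,x_n$.

\begin{thm}[Dyson's Conjecture]\label{t-dyson}
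If $a_0,\dots,a_n$ are nonnegative integers, then
\[
\CT_{\bx}\prod_{0\le i\ne j\le n}\Bigl(1-\frac{x_i}{x_j}\Bigr)^{a_i}
=\frac{(a_0+\cdots+a_n)!}{a_0!\cdots a_n!}.
\]
\end{thm}

Proofs by Gunson \cite{gunson} and Wilson \cite{wilson} appeared in the same
year, and Good \cite{good} later obtained the identity from Lagrange
interpolation.

Theorem \ref{t-dyson} is the case $q=1$ of an identity that Andrews
\cite{andrews} proposed in 1975. Write $(z)_m=\prod_{k=0}^{m-1}(1-q^kz)$.

\begin{thm}[Zeilberger-Bressoud]\label{t-qdyson}
If $a_0,\dots,a_n$ are nonnegative integers, then
\begin{equation}\label{e-qdyson}
\CT_{\bx}\prod_{0\le i<j\le n}
\Bigl(\frac{x_i}{x_j}\Bigr)_{a_i}\Bigl(\frac{qx_j}{x_i}\Bigr)_{a_j}
=\frac{(q)_{a_0+\cdots+a_n}}{(q)_{a_0}\cdots(q)_{a_n}}.
\end{equation}
\end{thm}

Stanley \cite{stanley} connected the problem with symmetric functions, and
Kadell \cite{kadell} settled it for four variables. The first complete proof,
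a combinatorial one, is due to Zeilberger and Bressoud \cite{zb}. Gessel and
Xin \cite{gx} gave a second by showing that the two sides, as polynomials in
$q^{a_0}$, have the same zeros. The shortest proofs we know of came afterwards.
K\'arolyi and Nagy \cite{kn} apply a multivariate interpolation formula, show
that just one of its terms is nonzero, and evaluate that term. Cai \cite{cai}
expands in partial fractions with respect to an extra variable, sums the
resulting terms by the $q$-binomial theorem, and uses induction on $n$. Zhou
\cite{zhou} has a variant of Cai's argument in which fewer terms survive.

Each of these four algebraic proofs needs an interpolation or partial fraction
formula, an analysis of its terms based on the zeros of the product in
\eqref{e-qdyson}, and an evaluation of what remains. The proof given here
needs none of the three, and it uses no induction on $n$ and no $q$-series
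summation theorem. Its one cost is that we work with formal power series
rather than with rational functions.

The idea is that the trace of a product of upper triangular matrices sees only
their diagonals. We define operators $V_0,V_1,\dots$ on a polynomial ring. In
one basis they are all triangular, with diagonal entries that are exponential
in the subscript, so the trace of $V_{a_n}\cdots V_{a_0}$ depends only on
$a_0+\cdots+a_n$. In another basis this trace is, up to an explicit factor,
the left side of \eqref{e-qdyson}. The theorem thus reduces to the case
$n=0$, in which the product is empty.

The tools are not new. Our operators are constant terms of vertex operators of
the kind that Jing \cite{jing} used for Hall-Littlewood functions. Their
triangularity is a special case of a theorem of Cai and Jing
\cite[Section 4]{cj}; the case we need has a very short direct proof. Our
method of computing the trace is standard for vertex operators; see, for
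example, Koshida \cite{koshida}. Cai \cite{cai} also relates vertex operators
to the product in \eqref{e-qdyson} when the $a_i$ are equal, but his proof of
Theorem~\ref{t-qdyson} does not rest on them. What we have not found in the
literature is that a product of such operators with \emph{different}
parameters has the $q$-Dyson constant term as its trace, and that the theorem
follows from this. No result from these papers is assumed below.

\section{Basic Facts}

Let $R$ be the ring of polynomials in indeterminates $p_1,p_2,\dots$ with
coefficients in $\QQ[q]$. Give $p_k$ weight $k$, and let $R_d$ be the part of
$R$ that is homogeneous of weight $d$. Define $h_0=1,h_1,h_2,\dots$ by
\[
H(u)=\sum_{k\ge0}h_ku^k=\exp\sum_{k\ge1}\frac{p_ku^k}{k}.
\]
For $k\ge1$, the polynomial $h_k$ has weight $k$ and is $p_k/k$ plus a
polynomial in $p_1,\dots,p_{k-1}$. So $R_d$ has two finite bases over
$\QQ[q]$: the monomials of weight $d$ in the $p_k$, and those in the $h_k$.
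If a $\QQ[q]$-linear operator $W$ maps each $R_d$ into itself, we set
\[
\Tr W=\sum_{d\ge0}q^d\,\tr(W|_{R_d}).
\]
This power series in $q$ may be computed in either basis.

Let $T_x$ be the substitution that replaces every $p_k$ by $p_k+x^{-k}$. We
apply it to series one coefficient at a time. Since
$\exp\sum_{k\ge1}z^k/k=1/(1-z)$, we have
\begin{equation}\label{e-shift}
T_xH(u)=\frac{H(u)}{1-u/x}.
\end{equation}

Finally, the coefficient of $p^r$ in $e^{\alpha p}(p+\beta)^r$ is
$L_r(\alpha\beta)$, where $L_r(c)=\sum_s\binom rs c^s/s!$. From
$\sum_r\binom rs t^r=t^s/(1-t)^{s+1}$ we get
\begin{equation}\label{e-L}
\sum_{r\ge0}L_r(c)\,t^r=\frac1{1-t}\exp\frac{ct}{1-t}.
\end{equation}

\section{The Proof}

For each nonnegative integer $b$, define an operator on $R$ by
\[
V_bf=\CT_x\,\frac{H(q^bx)}{H(x)}\,T_xf,
\]
where the quotient is a power series in $x$. Its coefficient of $x^k$ has
weight $k$, and for $f\in R_d$ the coefficient of $x^{-k}$ in $T_xf$ has
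weight $d-k$. Hence $V_b$ maps $R_d$ into itself.

Let $C(a_0,\dots,a_n)$ be the left side of \eqref{e-qdyson}, and let
$(q)_\infty=\prod_{k\ge1}(1-q^k)$. The next two lemmas compute the same trace,
first from the $h_k$ and then from the $p_k$. Both hold for all $n\ge0$ and
all nonnegative integers $a_0,\dots,a_n$.

\begin{lem}\label{l-tri}
$\Tr(V_{a_n}\cdots V_{a_0})=\Tr V_{a_0+\cdots+a_n}$.
\end{lem}

\begin{lem}[Main Lemma]\label{l-main}
$\displaystyle\Tr(V_{a_n}\cdots V_{a_0})
=\frac{(q)_{a_0}\cdots(q)_{a_n}}{(q)_\infty}\,C(a_0,\dots,a_n)$.
\end{lem}

We prove Lemma \ref{l-tri} and deduce the theorem now, leaving the Main Lemma
for Section \ref{s-main}.

\begin{proof}[Proof of Lemma \ref{l-tri}]
Let $f=h_mg$ be a monomial in the $h_k$ whose largest subscript is $m$ (with
$m=0$ if $f=1$). We work modulo the ideal generated by
$h_{m+1},h_{m+2},\dots$, which is spanned by the monomials whose largest
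subscript exceeds $m$. By \eqref{e-shift},
\[
T_xh_m=x^{-m}(h_0+h_1x+\cdots+h_mx^m)\equiv x^{-m}H(x).
\]
This cancels the denominator in $V_b$, so
\[
V_bf\equiv\CT_x\,x^{-m}H(q^bx)\cdot T_xg\equiv q^{bm}f.
\]
The last step holds because, modulo the ideal, $x^{-m}H(q^bx)$ and $T_xg$ are
polynomials in $1/x$ with constant terms $q^{bm}h_m$ and $g$.

So if we order the monomials of $R_d$ by largest subscript, then every $V_b$
is triangular, with diagonal entry $q^{bm}$ at $f$. Therefore
$V_{a_n}\cdots V_{a_0}$ and $V_{a_0+\cdots+a_n}$ have the same diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-qdyson}]
Let $a=a_0+\cdots+a_n$. Applying the Main Lemma to each side of
Lemma~\ref{l-tri} gives
\[
(q)_{a_0}\cdots(q)_{a_n}\,C(a_0,\dots,a_n)=(q)_a\,C(a),
\]
and $C(a)=1$, being the constant term of an empty product.
\end{proof}

\section{Proof of the Main Lemma}\label{s-main}

Use the variable $x_i$ in $V_{a_i}$, and put $G_i=H(q^{a_i}x_i)/H(x_i)$. When
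we form $V_{a_n}\cdots V_{a_0}f$, the polynomial $f$ undergoes all the
substitutions $T_{x_j}$, while $G_i$ undergoes those with $j>i$. By
\eqref{e-shift}, the substitution $T_{x_j}$ multiplies $G_i$ by
$(1-x_i/x_j)/(1-q^{a_i}x_i/x_j)$. Thus, computing in the ring of iterated
Laurent series $R((x_n))\cdots((x_0))$, we find that
\[
V_{a_n}\cdots V_{a_0}f
=\CT_{\bx}\,E\,G_0\cdots G_n\,f(p_1+\beta_1,\,p_2+\beta_2,\dots),
\]
where
\[
E=\prod_{0\le i<j\le n}\frac{1-x_i/x_j}{1-q^{a_i}x_i/x_j},
\qquad
\beta_k=\sum_{j=0}^nx_j^{-k},
\]
and each factor of $E$ is expanded in powers of $x_i/x_j$. By the definition
of $H$,
\[
G_0\cdots G_n=\prod_{k\ge1}e^{\alpha_kp_k},
\qquad\text{where}\quad
\alpha_k=\frac1k\sum_{i=0}^n(q^{ka_i}-1)x_i^k.
\]

The variables $p_k$ are now separated, so the diagonal entry of
$V_{a_n}\cdots V_{a_0}$ at the monomial $p_1^{r_1}p_2^{r_2}\cdots$ is
\[
\CT_{\bx}\,E\prod_{k\ge1}L_{r_k}(\alpha_k\beta_k).
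\]
We multiply by $q^{r_1+2r_2+\cdots}$ and sum over all monomials. Each product
over $k$ is a Laurent polynomial, and only finitely many monomials contribute
to a given power of $q$, so we may sum before multiplying by $E$ and taking
the constant term. By \eqref{e-L} with $t=q^k$,
\begin{equation}\label{e-trace}
\Tr(V_{a_n}\cdots V_{a_0})
=\frac1{(q)_\infty}\CT_{\bx}\,E\,
\exp\sum_{k\ge1}\frac{q^k\alpha_k\beta_k}{1-q^k}.
\end{equation}
Since
\[
\frac{q^k\alpha_k\beta_k}{1-q^k}
=-\frac1k\sum_{i,j=0}^n\,\sum_{l=1}^{a_i}\Bigl(\frac{q^lx_i}{x_j}\Bigr)^k,
\]
the exponential in \eqref{e-trace} is $\prod_{i,j=0}^n(qx_i/x_j)_{a_i}$. Its
factors with $i=j$ give $(q)_{a_0}\cdots(q)_{a_n}$, and those with $i>j$
appear unchanged in \eqref{e-qdyson}. Those with $i<j$ combine with $E$ to
give the remaining factors of \eqref{e-qdyson}, because
\[
\frac{1-x_i/x_j}{1-q^{a_i}x_i/x_j}\Bigl(\frac{qx_i}{x_j}\Bigr)_{a_i}
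=\Bigl(\frac{x_i}{x_j}\Bigr)_{a_i}.
\]
Hence the right side of \eqref{e-trace} is
$(q)_{a_0}\cdots(q)_{a_n}\,C(a_0,\dots,a_n)/(q)_\infty$. \qed

\end{document}
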